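\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\fbar}{\bar f}
\newcommand{\Hbar}{\bar H}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\E}{\mathbb E}

\title{A short proof that the entropy rate\\ is uniformly continuous in the $\bar f$-pseudometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Downarowicz, Kwietniak and \L\k{a}cka proved that two stationary processes, not necessarily ergodic, have close entropy rates if they have frequency-typical sequences that are close in the $\fbar$-pseudometric. We give a one-page proof. It rests on a single inequality for two finite words and uses only the basic properties of Shannon entropy on finite sets. It also gives a smaller modulus of continuity, whose leading term is optimal.
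\end{abstract}

\section{Introduction}

Fix a finite alphabet $\Lambda$ with $\ell$ letters. For $u,v\in\Lambda^n$ let $\fbar_n(u,v)=k/n$, where $k$ is the least number of letters that must be deleted from each word to make the two words equal. For a sequence $x=x_0x_1\ldots$ write $x^n=x_0\ldots x_{n-1}$, and put
\[
\fbar(x,y)=\limsup_{n\to\infty}\fbar_n(x^n,y^n).
\]
Let $\X=(X_i)_{i\ge0}$ be a stationary $\Lambda$-valued process and write $X^m=X_0\ldots X_{m-1}$. The \emph{entropy rate} of $\X$ is $\Hbar(\X)=\lim_m H(X^m)/m$, where $H$ is Shannon entropy. A sequence $x$ is \emph{frequency-typical} for $\X$ if, for all $m\ge1$ and $w\in\Lambda^m$,
\[
\lim_{n\to\infty}\frac1n\,\#\{0\le i\le n-m: x_i\ldots x_{i+m-1}=w\}=\Pr(X^m=w).
\]
The following is the main theorem of Downarowicz, Kwietniak and \L\k{a}cka \cite[Theorem 1.1]{DKL}.

\begin{theoremA}
For every finite $\Lambda$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $x,y$ are frequency-typical for stationary $\Lambda$-valued processes $\X,\Y$ and $\fbar(x,y)<\delta$, then $|\Hbar(\X)-\Hbar(\Y)|<\varepsilon$.
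\end{theoremA}

Throughout, $h(t)=-t\log t-(1-t)\log(1-t)$, with $h(0)=h(1)=0$.

\paragraph{Previous work.}
For ergodic processes, Theorem A follows from results of Ornstein, Rudolph and Weiss \cite[Propositions 2.6, 2.7 and 3.4]{ORW}. As explained in \cite{DKL}, that route uses the Shannon--McMillan--Breiman theorem and Abramov's formula.

The only proof of the general case that we know is the one in \cite{DKL}. It replaces $\fbar$ by a uniformly equivalent pseudometric, passes to natural extensions, and builds joinings along nested subsequences. It then compares two induced systems. This requires Kac's lemma, two Abramov-type identities involving countable partitions, and a separate argument when the inducing set does not sweep out the space. The modulus of continuity stated there is
\begin{equation}\label{eq:old}
4h(t)+\frac{2h(t)}{1-t}+8t\log\ell .
\end{equation}

\paragraph{What is new.}
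We give a proof that needs none of these tools. Put
\[
\omega(t)=2h(t)+3t\log\ell\qquad(0\le t\le1).
\]

\begin{theorem}\label{thm:main}
Let $x,y$ be frequency-typical for stationary $\Lambda$-valued processes $\X,\Y$. If $d$ is any limit point of the sequence $\fbar_n(x^n,y^n)$, for example $d=\fbar(x,y)$, then
\[
|\Hbar(\X)-\Hbar(\Y)|\le\omega(d).
\]
\end{theorem}

Since $\omega(t)\to0$ as $t\to0$, this implies Theorem A, even with $\liminf$ in place of $\limsup$ in the definition of $\fbar$. The modulus $\omega$ is smaller than \eqref{eq:old}. Its leading term is $2t\log(1/t)$ instead of $6t\log(1/t)$, and Proposition~\ref{prop:sharp} shows that the constant $2$ is optimal.

The idea is to compare a random window of $x^n$ with a random window of $y^n$. The two windows cannot start at the same position, because the deletions may shift one word against the other by far more than the window length. We start them at \emph{matched} positions instead. Both words lose the same number of letters, so the matching extends to a \emph{permutation} of all positions. Both starting points are therefore exactly uniform, and this is why ergodicity plays no role.

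The remaining step, describing one word from another by listing the edited positions and the missing letters, is standard. It underlies Fano's inequality \cite[Chapter 2]{CT} and the usual bounds on the size of edit-distance balls. The cost $h(t)$ of marking the deleted positions also appears in \cite{DKL}. For the Hamming distance, where no matching is needed, a Fano inequality for the empirical block entropies of individual words is given by Merhav \cite[Theorem 3.1]{Mer}.

\section{The proof}

We use three facts about random variables with finitely many values \cite[Chapter 2]{CT}:
\begin{itemize}
\item $H(U)\le H(Z)+H(U\mid Z)$;
\item $H(Z_1,\ldots,Z_k)\le H(Z_1)+\dots+H(Z_k)$;
\item a variable with at most $N$ possible values has entropy at most $\log N$.
\end{itemize}
For a word $u=u_0\ldots u_{n-1}$, the \emph{$m$-window of $u$ at $i$} is $u_iu_{i+1}\ldots u_{i+m-1}$, with indices taken modulo $n$. Let $H_m(u)$ be the entropy of the $m$-window of $u$ at a uniformly random position.

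\begin{lemma}\label{lem}
Let $u,v\in\Lambda^n$ and $t=\fbar_n(u,v)$. Then $|H_m(u)-H_m(v)|\le m\,\omega(t)$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Mark $tn$ positions in each of $u$ and $v$ so that the unmarked letters of both spell the same word. Let $a,b\in\{0,1\}^n$ be the indicators of the marked positions of $u$ and $v$. Choose a permutation $\pi$ of $\{0,\ldots,n-1\}$ that sends the $r$-th unmarked position of $u$ to the $r$-th unmarked position of $v$, for every $r$.

Let $I$ be uniform on $\{0,\ldots,n-1\}$, so that $\pi(I)$ is uniform too. Let $U,A$ be the $m$-windows of $u,a$ at $I$, and let $V,B$ be the $m$-windows of $v,b$ at $\pi(I)$. Then $H(U)=H_m(u)$ and $H(V)=H_m(v)$, and every bit of $A$ and of $B$ equals $1$ with probability $t$. Put
\[
K=|A|+|B|+mA_0,
\]
where $|\cdot|$ counts ones and $A_0$ is the first bit of $A$. Thus
\[
H(A)\le m\,h(t),\qquad H(B)\le m\,h(t),\qquad \E K=3mt .
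\]

We claim that $(V,A,B)$ determines all but at most $K$ letters of $U$. If $A_0=1$, this is trivial. If $A_0=0$, then $I$ and $\pi(I)$ are the $r$-th unmarked positions of $u$ and $v$ for the same $r$. Reading the unmarked letters cyclically from these two positions gives the same sequence. Hence the first $m-\max(|A|,|B|)$ unmarked letters of $U$ and of $V$ agree. We can read these letters from $(V,B)$, and $A$ tells us where they stand in $U$. Only $\max(|A|,|B|)\le K$ letters remain, which proves the claim.

So, given $(V,A,B)$, the word $U$ has at most $\ell^K$ possible values. Therefore
\begin{align*}
H(U)&\le H(V)+H(A)+H(B)+H(U\mid V,A,B)\\
&\le H(V)+2m\,h(t)+(\E K)\log\ell\;=\;H(V)+m\,\omega(t).
\end{align*}
Exchanging $u$ and $v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m$. At most $m-1$ of the $n$ windows of $x^n$ wrap around its end. By frequency-typicality, the law of a uniformly chosen $m$-window of $x^n$ therefore converges to the law of $X^m$. Entropy is a continuous function of a law on the finite set $\Lambda^m$, so $H_m(x^n)\to H(X^m)$. Likewise $H_m(y^n)\to H(Y^m)$.

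Apply Lemma~\ref{lem} to $x^n$ and $y^n$, and let $n\to\infty$ along a subsequence on which $\fbar_n(x^n,y^n)\to d$. Since $\omega$ is continuous,
\[
|H(X^m)-H(Y^m)|\le m\,\omega(d).
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

This completes the proof of Theorem A.

\section{Complements}

Nothing in this section is needed for the proof above.

\subsection*{The leading term is optimal}

Let $\Omega(t)$ be the best modulus in Theorem A. That is, $\Omega(t)$ is the supremum of $|\Hbar(\X)-\Hbar(\Y)|$ over all pairs of stationary $\Lambda$-valued processes that have frequency-typical sequences $x,y$ with $\fbar(x,y)\le t$.

\begin{proposition}\label{prop:sharp}
If $\ell\ge2$ and $0<t\le1/2$, then
\[
\frac{2t}{1+4t}\log\frac1{2t}\;\le\;\Omega(t)\;\le\;\omega(t).
\]
In particular, for fixed $\ell$ we have $\Omega(t)=2t\log(1/t)+O(t)$ as $t\to0$.
\end{proposition}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}, because $\omega$ increases on $[0,1/2]$.

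For the lower bound, assume $0,1\in\Lambda$. Let $k$ be the least even integer with $k\ge1/(2t)$, and let $p=0101\ldots01$ have length $k$. Deleting one letter of $p$ gives $k$ distinct words, and so does doubling one letter. Indeed, for $i<j$, the deletions at $i$ and $j$ give words that differ at position $i$, and the doublings give words that differ at position $i+1$. Let $\mathcal W$ consist of the $k^2$ concatenations of a word of the first kind with a word of the second kind. Each has length $2k$ and shares a subsequence of length $2k-1$ with $pp$.

Let $x=0101\ldots$, which is frequency-typical for a process of entropy rate $0$. Let $y=W_0W_1\ldots$, where the blocks $W_i$ are independent and uniform on $\mathcal W$. Matching block by block gives $\fbar(x,y)\le1/(2k)\le t$.

Shifting $y$ by an independent uniform $\Theta\in\{0,\ldots,2k-1\}$ gives a stationary process $\Y$. Almost surely $y$ is frequency-typical for $\Y$. To see this, fix $m$ and split the starting positions into residue classes modulo a large multiple of $2k$. Within each class the $m$-windows of $y$ are independent and identically distributed, so the strong law of large numbers applies.

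Given $\Theta$, the word $Y^m$ consists of $m/(2k)+O(1)$ complete blocks and at most two partial ones. Since $H(\Theta)=\log(2k)$ does not depend on $m$, we get
\[
\Hbar(\Y)=\frac{\log k^2}{2k}=\frac{\log k}{k}.
\]
The lower bound now follows from $1/(2t)\le k<1/(2t)+2$.
\end{proof}

\subsection*{From sequences to processes}

Following the definition in \cite{KL}, the $\fbar$-distance between two processes is
\[
\fbar_{\mathcal M}(\X,\Y)=\limsup_{m\to\infty}\ \inf\ \E\,\fbar_m(U,V),
\]
where the infimum is over all couplings $(U,V)$ of $X^m$ and $Y^m$. The authors of \cite{DKL} point out an obstacle to deducing Theorem A from earlier work: closeness of frequency-typical sequences was known to imply closeness in $\fbar_{\mathcal M}$ only for ergodic processes. Our coupling gives this implication in general. Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:proc}
\fbar_{\mathcal M}(\X,\Y)\le3d .
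\end{equation}

Indeed, the windows $U,V$ in the proof of Lemma~\ref{lem} share a subsequence of length at least $m-K$, so $\E\,\fbar_m(U,V)\le3t$. Apply this to $x^n$ and $y^n$, along a subsequence on which $\fbar_n(x^n,y^n)\to d$ and the law of $(U,V)$ on the finite set $\Lambda^m\times\Lambda^m$ converges. The limit is a coupling of $X^m$ and $Y^m$ with $\E\,\fbar_m\le3d$. As $m$ is arbitrary, \eqref{eq:proc} follows.

The choice of definition matters here. According to the recent preprint \cite{Var}, the variant of $\fbar_{\mathcal M}$ defined by invariant joinings induces a different topology. We have seen only excerpts of that preprint and claim no priority for \eqref{eq:proc}.

\end{document}
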